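\documentclass{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}
\def\Ext{\operatorname{Ext}}
\def\ge{\geqslant}
\def\HH{\operatorname{H}}
\def\Hom{\operatorname{Hom}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\rr{\mathfrak{r}}

\begin{document}
\title{A short proof that G-regular algebras need not be strongly G-regular}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 13D02, 13D07, 13H10, 16E65}
\thanks{{\em Key words and phrases.} Gorenstein projective module, totally acyclic complex, strongly G-regular ring, CM-free algebra, weakly Gorenstein algebra, K\"unneth formula}
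\begin{abstract}
Kimura, Mifune, Otake and Takahashi have settled three problems of Chen by exhibiting commutative local artin algebras which are weakly Gorenstein and G-regular, and yet carry a non-projective Gorenstein projective module.
We give a short, self-contained proof of their theorem.
The module is obtained by using the K\"unneth formula twice, and the other two properties by using one long exact sequence twice.
The method also shows that the tensor product of any two artinian local $k$-algebras with residue field $k$, neither of them a field, carries a non-projective Gorenstein projective module.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $R$ be a commutative noetherian ring or an artin algebra.
In the terminology of Takahashi \cite{T08}, the ring $R$ is {\em G-regular} when it has no non-projective Gorenstein projective module that is finitely generated; for artin algebras the usual name is {\em CM-free}.
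Kimura, Mifune, Otake and Takahashi \cite{KMOT} say that $R$ is {\em strongly G-regular} when it has no non-projective Gorenstein projective module at all.
A related notion, due to Ringel and Zhang \cite{RZ}, is that of a {\em weakly Gorenstein} ring: here one requires that, for finitely generated $M$, the vanishing of $\Ext_R^{>0}(M,R)$ force $M$ to be Gorenstein projective.

Chen \cite[Problem C]{Che17} asks whether G-regular artin algebras are strongly G-regular.
The theorem below, which is \cite[Theorems 1.4 and 5.7]{KMOT}, shows that they need not be.
It also disposes of \cite[Problems A and B]{Che17}; see Remark \ref{chen}.
Our purpose is to give a simpler proof of it.

\begin{thm}[Corollary \ref{big} and Theorem \ref{small}]\label{main}
Let $k$ be a field.
Let $(A,\m)$ and $(B,\n)$ be commutative artinian local $k$-algebras with residue field $k$, whose maximal ideals are nonzero and have square zero.
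The following hold for $R=A\otimes_kB$.
\begin{enumerate}[\rm(1)]
\item
The ring $R$ is not strongly G-regular.
\item
If $\m$ and $\n$ have dimension at least two over $k$, then $R$ is weakly Gorenstein and G-regular.
\end{enumerate}
In particular, for every field $k$ the local algebra $k[x,y]/(x,y)^2\otimes_kk[z,w]/(z,w)^2$ is weakly Gorenstein and G-regular, and has an infinitely generated non-projective Gorenstein projective module.
\end{thm}

In \cite{KMOT}, assertion (1) is derived from a criterion for a $2\times2$ matrix of operators to define a totally acyclic complex.
The criterion calls for two commuting square-zero operators and two non-linear homotopies subject to compatibility relations, and these data are constructed and checked in coordinates.
We keep the guiding idea of that proof, namely that one tensor factor should make the complex acyclic and the other should make its duals acyclic.
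What removes the computations is the observation that the complex needed over $B$ is just the dual of a complex of the kind needed over $A$.
If $X$ and $Y$ are {\em any} acyclic complexes of free modules over $A$ and $B$, then
$$
X\otimes_k\Hom_B(Y,B)
$$
is totally acyclic by the K\"unneth formula.

For assertion (2), the paper \cite{KMOT} appeals to Atkins and Vraciu \cite[Example 2.5(a)]{AV}.
The underlying fact is a constraint on the embedding dimension and the type of a local ring with radical cube zero.
It comes from an analysis of Betti numbers that goes back to Lescot \cite{L}; see Yoshino \cite{Y}, Huneke, \c{S}ega and Vraciu \cite{HSV}, and Christensen and Veliche \cite{CV}.
We do not need this theory.
Instead, we reduce the dual of a free resolution modulo $\m$ and then modulo $\n$, and note that both steps preserve exactness in positive degrees.

Our proof of Theorem \ref{main} thus uses only textbook homological algebra.
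Since it does not depend on the shape of $X$ and $Y$, it also yields a stronger form of (1):

\begin{thm}[Theorem \ref{general}]\label{main2}
Let $A$ and $B$ be commutative artinian local $k$-algebras with residue field $k$.
If neither is a field, then $A\otimes_kB$ is not strongly G-regular.
\end{thm}

Sections 2 and 3, which are independent of each other, prove the two assertions of Theorem \ref{main}.
Section 4 is a supplement containing Theorem \ref{main2} and further counterexamples to Chen's problem.

\begin{conv}
We fix a field $k$, and write $\otimes=\otimes_k$ and $(-)^\vee=\Hom_k(-,k)$.
A {\em local algebra} $(A,\m)$ is a commutative artinian local $k$-algebra with maximal ideal $\m$ such that $A/\m=k$.
It is finite-dimensional, and its projective modules are free.
If $(B,\n)$ is another one, then $R=A\otimes B$ is a local algebra with maximal ideal $\m R+\n R$.
Free modules may have infinite rank, complexes may be unbounded, and tensor products of complexes are totalized by direct sums.
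\end{conv}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Totally acyclic complexes over tensor products}

This section is devoted to Theorem \ref{main}(1).
We first fix terminology for complexes.

\begin{dfn}
Let $(R,\rr)$ be a local algebra and $T$ a complex of free $R$-modules.
\begin{enumerate}[(1)]
\item
The complex $T$ is {\em minimal} if its differential takes values in $\rr T$.
\item
The complex $T$ is {\em totally acyclic} if $T$ is acyclic and so is $\Hom_R(T,H)$ for each free module $H$.
The {\em Gorenstein projective} modules are, up to isomorphism, the images of the differentials of such complexes.
\end{enumerate}
\end{dfn}

We use the K\"unneth formula only in the following weak form: {\em the tensor product of two complexes of vector spaces is acyclic if one of them is.}
This needs no boundedness assumption, because an acyclic complex of vector spaces is contractible.

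\begin{prop}\label{tensor}
Let $(A,\m)$ and $(B,\n)$ be local algebras, and put $R=A\otimes B$.
Let $X$ and $Y$ be acyclic complexes of free modules over $A$ and $B$, respectively, and set $Y^*=\Hom_B(Y,B)$.
Then $T=X\otimes Y^*$ is a totally acyclic complex of free $R$-modules.
If $X$ and $Y$ are nonzero and minimal, then $R$ is not strongly G-regular.
\end{prop}

\begin{proof}
Let $F=B\otimes W$ be a free $B$-module, where $W$ is a vector space.
As $B$ is finite-dimensional, $F^*\cong\Hom_k(W,B)\cong B\otimes W^\vee$ is free.
The natural map $B^\vee\otimes_BF^*\to F^\vee$ given by $\phi\otimes f\mapsto\phi\circ f$ is bijective, both sides being identified with $B^\vee\otimes W^\vee$.
Hence $T$ consists of free $R$-modules, and
$$
R^\vee\otimes_RT\cong(A^\vee\otimes_AX)\otimes(B^\vee\otimes_BY^*)\cong(A^\vee\otimes_AX)\otimes Y^\vee.
$$
By the K\"unneth formula, $T$ is acyclic because $X$ is, and $R^\vee\otimes_RT$ is acyclic because $Y^\vee$ is.
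Every free $R$-module has the form $H=R\otimes V\cong\Hom_k(R^\vee,V)$ for a vector space $V$, so that
$$
\Hom_R(T,H)\cong\Hom_k(R^\vee\otimes_RT,V)
$$
is acyclic as well.
Thus $T$ is totally acyclic.

Suppose that $X$ and $Y$ are nonzero and minimal.
Then so is $Y^*$, since for $F$ as above the maps $F\to B$ with values in $\n$ form the submodule $\n\otimes W^\vee=\n F^*$.
Consequently $T$ is nonzero and minimal.
Being acyclic, it has a differential with nonzero image $M$.
By minimality the Gorenstein projective module $M$ is killed by the socle of $R$, and therefore it is not free.
\end{proof}

When the maximal ideal has square zero, a suitable complex is immediately at hand.

\begin{cor}\label{big}
Let $(A,\m)$ and $(B,\n)$ be local algebras with $\m\ne0=\m^2$ and $\n\ne0=\n^2$.
Then $A\otimes B$ is not strongly G-regular.
\end{cor}

\begin{proof}
Let $F$ be a free $A$-module of countably infinite rank.
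The $A$-modules $F/\m F$ and $\m F$ are killed by $\m$ and have countably infinite dimension over $k$, so they are isomorphic.
The composite
$$
d:F\twoheadrightarrow F/\m F\cong\m F\hookrightarrow F
$$
has kernel and image $\m F$.
Hence $X=(\cdots\xrightarrow{d}F\xrightarrow{d}F\xrightarrow{d}\cdots)$ is nonzero, minimal and acyclic.
Construct $Y$ over $B$ in the same way, and apply Proposition \ref{tensor}.
\end{proof}

\begin{rem}
\begin{enumerate}[(1)]
\item
Testing total acyclicity by tensoring with injective modules or with a dualizing complex, here $R^\vee$, is a standard device; see J{\o}rgensen \cite{J} and Iyengar and Krause \cite{IK}.
\item
The map $d$ is a basis-free form of the operator $a$ in the proof of \cite[Theorem 5.7]{KMOT}.
The second operator $b$ of that proof is replaced by dualization, while the homotopies $g,h$ and their relations with $a,b$ no longer have to be found or verified.
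Dualization makes our complex have uncountable rank, whereas the one in \cite{KMOT} has countable rank; this plays no role in Theorem \ref{main}.
\end{enumerate}
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{G-regularity of tensor products}

We turn to Theorem \ref{main}(2).
The complex in Corollary \ref{big} exists because an infinite-dimensional vector space $V$ satisfies $V\cong V^{\oplus p}$, where $p=\dim_k\m$.
For $p\ge2$ no nonzero finite-dimensional space does, and the next lemma exploits this.
It is a cohomological version of the familiar growth of Betti numbers over rings with radical square zero; compare \cite[Section 2]{Y} and \cite[Section 6]{IK}.

\begin{lem}\label{reduce}
Let $(A,\m)$ be a local algebra with $\m^2=0$ and $p=\dim_k\m\ge2$.
Let $C$ be a cochain complex of finitely generated free $A$-modules.
If $\HH^{>0}(C)=0$, then $\HH^{>0}(C/\m C)=0$.
\end{lem}

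\begin{proof}
Tensoring $0\to k^{\oplus p}\to A\to k\to0$ over $A$ with $C$ gives an exact sequence of complexes
$$
0\to(C/\m C)^{\oplus p}\to C\to C/\m C\to0.
$$
By its long exact sequence, the integers $h_i=\dim_k\HH^i(C/\m C)$ satisfy $h_i=ph_{i+1}$ for all $i>0$.
Each such $h_i$ is then divisible by every power of $p$, and so it is zero.
\end{proof}

The conclusion of the lemma has the same form as its hypothesis, so we can apply it to one tensor factor after the other.

\begin{thm}\label{small}
Let $(A,\m)$ and $(B,\n)$ be local algebras whose maximal ideals have square zero and dimension at least two, and put $R=A\otimes B$.
Then every finitely generated $R$-module $M$ with $\Ext_R^{>0}(M,R)=0$ is free.
In particular, $R$ is weakly Gorenstein and G-regular.
\end{thm}

\begin{proof}
Let $P$ be the minimal free resolution of $M$, and set $C=\Hom_R(P,R)$.
Then $\HH^{>0}(C)=0$, and the terms of $C$ are finitely generated free over $A$.
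Lemma \ref{reduce} gives $\HH^{>0}(C/\m C)=0$.
The terms of $C/\m C$ are finitely generated free over $R/\m R=B$, so the lemma applies again and gives $\HH^{>0}(C\otimes_Rk)=0$.
But $C\otimes_Rk$ has zero differential since $P$ is minimal.
Hence $P_1=0$, and $M$ is free.

The last assertion follows because free modules are Gorenstein projective, and Gorenstein projective modules $M$ satisfy $\Ext_R^{>0}(M,R)=0$.
\end{proof}

Over these rings the module provided by Corollary \ref{big} cannot be finitely generated.
The proof of Theorem \ref{main} is now complete.

\begin{rem}\label{chen}
We recall from \cite[Remark 5.8(2)]{KMOT} how Chen's other two problems are answered.
An artin algebra is {\em CM-finite} if its indecomposable finitely generated Gorenstein projective modules fall into finitely many isomorphism classes.
The ring $R$ in Theorem \ref{small} is CM-finite, but a nonfree Gorenstein projective $R$-module is not a direct sum of finitely generated ones, as these are all free.
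This answers \cite[Problem A]{Che17} in the negative.
Beligiannis \cite{B} proves that over a CM-finite virtually Gorenstein artin algebra, each Gorenstein projective module is a direct sum of finitely generated ones.
So $R$ is not virtually Gorenstein, which answers \cite[Problem B]{Che17} in the negative.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further examples}

In this section we drop the assumption on the squares of the maximal ideals from Corollary \ref{big}.
All that is needed is a nonzero minimal acyclic complex over each factor.
One construction of acyclic complexes over artinian rings is found in \cite[Proposition 6.1(3)]{IK} and \cite[Section 3]{CV}.
We use instead the quotient of a product by a sum, as in Tate--Vogel homology \cite{G}.

\begin{thm}\label{general}
If $(A,\m)$ and $(B,\n)$ are local algebras different from $k$, then $A\otimes B$ is not strongly G-regular.
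\end{thm}

\begin{proof}
Let $(P,\partial)$ be the minimal free resolution of $k$ over $A$, and write $P_i=A\otimes V_i$.
As $A$ is not regular, $V_i\ne0$ for all $i\ge0$.
Since $A$ is finite-dimensional,
$$
\textstyle F=\prod_{i\ge0}P_i\big/\bigoplus_{i\ge0}P_i\cong A\otimes\big(\prod_{i\ge0}V_i\big/\bigoplus_{i\ge0}V_i\big)
$$
is a nonzero free module.
The rule $(x_i)_i\mapsto(\partial x_{i+1})_i$ induces an endomorphism $d$ of $F$ with $d^2=0$.
We have $\prod\m P_i=\m\prod P_i$ because $\m$ is finitely generated, whence $d(F)\subseteq\m F$.
If $d$ kills the class of $(x_i)_i$, then for $i\gg0$ we have $\partial x_i=0$, and so $x_i=\partial y_{i+1}$ for some $y_{i+1}\in P_{i+1}$.
This class therefore lies in $d(F)$.
Thus the periodic complex defined by $d$ is nonzero, minimal and acyclic.
The same construction works over $B$, and Proposition \ref{tensor} applies.
\end{proof}

The rings in Theorem \ref{main} have radical cube zero.
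We finish with counterexamples of every Loewy length at least three.

\begin{cor}
Let $n\ge2$, and let $A_1,\dots,A_n$ be local algebras whose maximal ideals have square zero and dimension at least two.
Then $A_1\otimes\cdots\otimes A_n$, which has Loewy length $n+1$, is weakly Gorenstein and G-regular but not strongly G-regular.
\end{cor}

\begin{proof}
For the first two properties, repeat the proof of Theorem \ref{small}, applying Lemma \ref{reduce} to $A_1,\dots,A_n$ in turn.
For the third, use Theorem \ref{general} with $A=A_1$ and $B=A_2\otimes\cdots\otimes A_n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
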